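\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\proba}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
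\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Splitting fields of random elements in arithmetic groups, without sieve or expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jouve, Kowalski and Zywina proved that the characteristic polynomial of a random element of a Zariski-dense arithmetic subgroup of a split reductive group has the Weyl group as Galois group, outside an event of exponentially small probability, and they found the corresponding statement for non-split groups. We give a short elementary proof of their theorem. It uses no sieve, no Property $(\tau)$, no strong approximation and no counting in finite groups of Lie type. Instead, a $p$-adic determinant turns the smallness of Galois groups into an algebraic equation, which the random walk is unlikely to satisfy. The proof applies to all finitely generated Zariski-dense subgroups over number fields.
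\end{abstract}

\maketitle

\section{Introduction}

The characteristic polynomial of a ``random'' element of an arithmetic group should have the largest Galois group that the ambient algebraic group permits. After work of Rivin~\cite{rivin} and Kowalski~\cite{kowalski} on $\SL(N,\Zz)$ and symplectic groups, this principle was established in general by Jouve, Kowalski and Zywina~\cite{jkz}. Other treatments are due to Lubotzky and Rosenzweig~\cite{lr} and to Bary-Soroker and Garzoni~\cite{bsg}. These three proofs all run a sieve, which rests on strong approximation and on the expansion of congruence quotients. Expansion is supplied by deep theorems of Clozel~\cite{clozel} or of Salehi Golsefidy and Varj\'u~\cite{sgv}. The purpose of this paper is to give a proof from textbook facts alone.

Let $\G$ be a connected linear algebraic group over a number field $k$, with a faithful representation $\rho\colon\G\to\GL(N)$ over $k$. For $g\in\G(k)$, write $k_g$ for the field generated over $k$ by the eigenvalues of $\rho(g)$. When $\G$ is reductive, let $W(\G)$ be its Weyl group, and let $\Pi(\G)$ be the finite group generated by the actions of $W(\G)$ and of $\Gal(\kbar/k)$ on the characters of a maximal $k$-torus; it contains $W(\G)$ as a normal subgroup. Let $k_\G$ be the intersection of the extensions of $k$ in $\kbar$ that split $\G$.

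\begin{theorem}[Jouve, Kowalski, Zywina]\label{th-intro}
Suppose that $\G$ is reductive. Let $S$ be a finite symmetric set, containing $1$, which generates a Zariski-dense arithmetic subgroup of $\G(k)$. Let $X_n$ be the product of $n$ independent uniformly distributed elements of $S$. There is a constant $c>1$ such that:
\begin{enumerate}
\item $\Gal(k_{X_n}/k)$ is always isomorphic to a subquotient of $\Pi(\G)$;
\item $\proba\big(\Gal(k_{X_n}/k)\cong\Pi(\G)\big)\to1$ as $n\to\infty$;
\item if $\G$ is semisimple, this probability is $1+O(c^{-n})$;
\item $\proba\big(\Gal(k_\G k_{X_n}/k_\G)\cong W(\G)\big)=1+O(c^{-n})$.
\end{enumerate}
All constants depend only on $\G$ and $S$.
\end{theorem}

We prove Theorem~\ref{th-main}, which contains this statement as well as its general form~\cite[Th.~6.1]{jkz}. It also gives the rate $O(n^{-1/2})$ in (ii).

\begin{example}
Here is the idea for $\SL(3,\Zz)$, where one has to show, among other things, that the discriminant $\Delta(X_n)$ of the characteristic polynomial is rarely a non-zero square. Cut the walk into two independent halves. If squares were frequent, convexity would give many samples $x_1,\dots,x_m$ of the first half and $h_1,\dots,h_m$ of the second with
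\[
\Delta(x_ih_j)=y_{ij}^2,\qquad y_{ij}\in\Zz,\qquad 1\leq i,j\leq m.
\]
One can also require $x_i\equiv x_1$ and $y_{ij}\equiv y_{1j}\not\equiv0$ modulo a prime $p$ of size $e^{\eps n}$. If $m$ is large in terms of $\eps$, the integer $\det(y_{ij})$ is then divisible by a power of $p$ exceeding its size, so it vanishes. This is a non-trivial algebraic condition on $(x_i,h_j)$, because $\sqrt\Delta$ is not a regular function on $\SL(3)$. Such a condition has exponentially small probability, \emph{with an exponent independent of $m$}. We may therefore choose $\eps$ first, so small that imposing the congruences does not cancel the gain.
\end{example}

\begin{remark}
The idea of deducing the theorem from a Hilbert irreducibility theorem for random walks is taken from~\cite{bsg}. The determinant argument is a simple instance of the method of Bombieri and Pila~\cite{bp}, in the $p$-adic form of Heath-Brown~\cite{hb}. The estimate for algebraic conditions is a weak form of a theorem of Becker and Breuillard~\cite{bb}, and we include a proof. What appears to be new is the reduction of Hilbert irreducibility to that estimate. Section~\ref{sec-comments} has further comparisons.
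\end{remark}

In Section~\ref{sec-resolvent} we construct a single polynomial which detects small Galois groups. Section~\ref{sec-subvarieties} shows that random walks avoid subvarieties, and Section~\ref{sec-hilbert} deduces the irreducibility theorem. The main theorem follows in Section~\ref{sec-final}.

\medskip
\textbf{Notation.} We fix $k\subset\kbar\subset\Cc$. Reductive and semisimple groups are connected, and $\Hh^{sc}$ is the simply connected cover of a semisimple group $\Hh$. We use freely the basic structure theory and highest weight theory of these groups in characteristic zero, for which see~\cite{milne}. We write $\mathbb{P}(V)$ for the set of lines in a vector space $V$, and $f\ll g$ for $f=O(g)$.

\section{Splitting fields and a resolvent polynomial}\label{sec-resolvent}

In this section $\G$ is reductive. Fix a maximal $k$-torus $\T$, with character group $X(\T)$ written additively, and a finite extension $K/k$ which splits $\T$. Thus $k_\G\subseteq K$.

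\subsection{The Galois action on eigenvalues}

Define $\varphi\colon\Gal(\kbar/k)\to\Aut(X(\T))$ by
\[
\sigma(\chi(t))=(\varphi(\sigma)\chi)(\sigma(t)).
\]
Its image is finite and preserves the root datum, so it normalizes $W=W(\G)$. The group $\Pi=\Pi(\G)$ is the union of the cosets $W\varphi(\sigma)$.

For $g\in\G(k)$, choose $t\in\T(\kbar)$ conjugate to the semisimple part $g_s$, and define
\[
e_g\colon X(\T)\to\kbar^\times,\qquad e_g(\chi)=\chi(t).
\]
The weights of $\rho$ generate $X(\T)$, so the values of $e_g$ generate $k_g$. In particular $k_g$ is independent of $\rho$, and for $k\subseteq L\subseteq\kbar$ the degree $[Lk_g:L]$ is the size of the orbit of $e_g$ under $\Gal(\kbar/L)$, acting on values. The following facts are standard (compare~\cite[\S2]{jkz}).

\begin{lemma}\label{lm-upper}
Let $g\in\G(k)$.
\begin{enumerate}
\item For each $\sigma\in\Gal(\kbar/k)$ there is $\pi\in W\varphi(\sigma)$ with $\sigma\circ e_g=e_g\circ\pi$.
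\item We have $\varphi(\Gal(\kbar/k_\G))\subseteq W$.
\item The groups $\Gal(k_g/k)$ and $\Gal(k_\G k_g/k_\G)$ are isomorphic to subquotients of $\Pi$ and of $W$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $g_s$ is $k$-rational, the elements $t$ and $\sigma(t)$ of $\T$ are conjugate in $\G(\kbar)$. Hence $\sigma(t)=wt$ for some $w\in W$, and $\pi=w^{-1}\varphi(\sigma)$ will do.

(ii) Suppose that $\G$ has a split maximal torus over $L$. Write it as $x\T x^{-1}$ with $x\in\G(\kbar)$. If $\sigma$ fixes $L$, then $z=x^{-1}\sigma(x)$ normalizes $\T$. Each character $xux^{-1}\mapsto\chi(u)$ is defined over $L$, which says that $\sigma(\chi(u))=\chi(z\sigma(u)z^{-1})$ for $u\in\T(\kbar)$. Thus $\varphi(\sigma)\in W$. The fixed field of $\varphi^{-1}(W)$ therefore lies in every such $L$, and so in $k_\G$.

(iii) The pairs $(\sigma,\pi)\in\Gal(k_g/k)\times\Pi$ with $\sigma\circ e_g=e_g\circ\pi$ form a group. It projects injectively to the second factor, and onto the first by (i). In view of (ii), the same argument applies to $\Gal(k_\G k_g/k_\G)\times W$.
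\end{proof}

\subsection{The resolvent}

Choose $\lambda$ in the root lattice so that every $\pi\in\Pi$ which fixes $\lambda$ fixes all the roots; it suffices to avoid finitely many proper subspaces. As $W$ is normal in $\Pi$ and faithful on the roots, it acts freely on the orbit $\Pi\lambda$. Put
\begin{equation}\label{eq-resolvent}
R(t,y)=\prod_{A}\Big(y-\sum_{\chi\in A}\chi(t)\Big),
\end{equation}
where $A$ runs over the subsets of $\Pi\lambda$ that are \emph{not} stable under $W$. (If $\G$ is a torus, then $\lambda=0$ and $R=1$.)

Let $\Hh$ be the adjoint group of $\G$, viewed as a split group over $K$. The coefficients of~\eqref{eq-resolvent} are $W$-invariant elements of the group ring of the root lattice. By highest weight theory, they are integral combinations of traces of representations of $\Hh$ over $K$. So $R$ extends to a monic polynomial $R\in K[\Hh][y]$ whose coefficients are class functions. We evaluate it on $\G$ through the map $\G\to\Hh$; then $R(g,y)=R(t,y)$ whenever $t$ is conjugate to $g_s$.

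\begin{lemma}\label{lm-noroot}
The polynomial $R$ has non-zero discriminant, and has no root in the ring $\Cc[\Hh^{sc}]$ of regular functions on $\Hh^{sc}$.
\end{lemma}

\begin{proof}
By linear independence of characters, the sums in~\eqref{eq-resolvent} are distinct functions on the maximal torus of $\Hh^{sc}$, and none of them is $W$-invariant. This gives the first assertion. The connected group $\Hh^{sc}$ acts by conjugation on the finite set of roots of $R$ in $\Cc[\Hh^{sc}]$, so any such root is a class function. Its restriction to the torus would be a $W$-invariant root of~\eqref{eq-resolvent}, which is impossible.
\end{proof}

Suppose that $\pi\in\Pi$ fixes all roots of $\G$. It then fixes all coroots, so each $\pi\chi-\chi$ is orthogonal to the coroots, and therefore extends to a character of $\G_{\kbar}$. For each such $\pi\neq1$, choose one non-zero character $\psi_\pi=\pi\chi-\chi$. Let $\Psi$ be the finite set of these $\psi_\pi$. It is empty if $\G$ is semisimple.

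\begin{proposition}\label{pr-criterion}
Let $g\in\G(k)$, and suppose that $R(g,y)$ is separable and has no root in $K$. Then $\Gal(k_\G k_g/k_\G)\cong W$. If moreover $\psi(g)\neq1$ for all $\psi\in\Psi$, then $\Gal(k_g/k)\cong\Pi$.
\end{proposition}

\begin{proof}
The map $e_g$ is injective on $\Pi\lambda$. This is trivial if $\G$ is a torus, and otherwise it follows from separability, since all singletons occur in~\eqref{eq-resolvent}.

By Lemma~\ref{lm-upper}(i), the conjugates of $e_g(\lambda)$ over $K$ are the $e_g(\chi)$ with $\chi$ in some non-empty subset $A$ of $W\lambda$. Their sum lies in $K$, so $A$ is $W$-stable, that is, $A=W\lambda$. Hence the orbit of $e_g$ under $\Gal(\kbar/K)$ is all of $e_g\circ W$, and it has $|W|$ elements. So $[k_\G k_g:k_\G]\geq|W|$, and Lemma~\ref{lm-upper}(iii) gives the first assertion.

The orbit of $e_g$ under $\Gal(\kbar/k)$ now contains each set $\sigma\circ e_g\circ W=e_g\circ\varphi(\sigma)W$, so it is $e_g\circ\Pi$. If $e_g\circ\pi=e_g$ with $\pi\neq1$, then $\pi\lambda=\lambda$, so $\pi$ fixes all roots, and $\psi_\pi(g)=e_g(\psi_\pi)=1$. When this is excluded we get $[k_g:k]=|\Pi|$, and Lemma~\ref{lm-upper}(iii) applies again.
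\end{proof}

\section{Random walks and subvarieties of semisimple groups}\label{sec-subvarieties}

This section and the next do not depend on Section~\ref{sec-resolvent}. Their setting consists of:
\begin{itemize}
\item a number field $K\subset\Cc$ and a split semisimple $K$-group $\Hh\subseteq\SL(d)$, with Lie algebra $\h$;
\item a finite set $S=S^{-1}$ generating a Zariski-dense subgroup $\Gamma$ of $\Hh(K)$;
\item the product $X_n$ of $n$ independent steps with law $\mu$, a probability measure with support $S$.
\end{itemize}
Constants may depend on these data. Since $\Hh$ is connected, subgroups of finite index in $\Gamma$ are Zariski-dense too.

The results of this section are known: see~\cite[Th.~1.1 and~1.3]{bb}, where the exponents are even uniform in $\Gamma$, and where subvarieties are likewise reduced to subgroups. For one fixed walk, subgroups can be handled by an argument of Furstenberg~\cite{furstenberg}. This use of it is outlined in the introduction of~\cite{bb}, with credit to Shalom and to Hadari and Shalom.

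\begin{lemma}\label{lm-subgroups}
There is $\theta<1$ such that $\proba(X_n\in gL)\leq\theta^n$ for all $n$, all $g\in\Gamma$, and all subgroups $L$ of $\Gamma$ that are not Zariski-dense.
\end{lemma}

\begin{proof}
Up to isomorphism, the exterior algebra of $\h$ contains finitely many non-trivial irreducible representations $V$ of $\Hh$. They are absolutely irreducible, as $\Hh$ is split. We first check that $L$ has a finite orbit in $\mathbb{P}(V)$ for one of them. Let $\mathfrak l\neq\h$ be the Lie algebra of the Zariski closure of $L$. If $\mathfrak l$ is not an ideal, the line $\bigwedge^{\dim\mathfrak l}\mathfrak l$ is stable under $L$ but not under $\Hh$, so it projects onto an $L$-stable line in some $V$. If $\mathfrak l$ is an ideal, it centralizes a simple ideal $V$ of $\h$, and $L$ acts on this $V$ through a finite group.

Let $M_L=\sum_s\mu(s)s$, acting on $\ell^2(\Gamma/L)$. We have $\proba(X_n\in gL)\leq\|M_L\|^n$, so it suffices to show that $\sup_L\|M_L\|<1$. Otherwise there are subgroups $L_i$, which we may take to share the same $V$, and unit vectors $f_i\in\ell^2(\Gamma/L_i)$ with
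\[
1-\|M_{L_i}f_i\|^2=\frac12\sum_{s,s'\in S}\mu(s)\mu(s')\|sf_i-s'f_i\|^2\longrightarrow0.
\]
Let $\omega_i$ be the uniform probability measure on a finite $L_i$-orbit in $\mathbb{P}(V)$, and put
\[
\nu_i=\sum_{gL_i\in\Gamma/L_i}|f_i(gL_i)|^2\,g\omega_i .
\]
These are probability measures. The total variation of $s\nu_i-s'\nu_i$ is at most $2\|sf_i-s'f_i\|$, which tends to $0$.

The elements $s^{-1}s'$ generate a subgroup $\Gamma_0$ of index at most $2$ in $\Gamma$. Its image in $\SL(V)$ is infinite by Zariski density. Its matrix entries are $\Sigma$-integers for some finite set $\Sigma$ of places containing the archimedean ones, and the $\Sigma$-integers are discrete in $\prod_{v\in\Sigma}K_v$. So this image is unbounded over some completion $K_v$. Let $\nu$ be a weak limit point of the $\nu_i$ on the compact space $\mathbb{P}(V\otimes K_v)$. It is $\Gamma_0$-invariant.

After rescaling, a suitable unbounded sequence in $\Gamma_0$ converges to a non-zero singular endomorphism $A$ of $V\otimes K_v$. If $\nu$ gives no mass to the kernel of $A$, then by invariance it is carried by the image of $A$. In either case some proper subspace has positive mass. Among the subspaces of positive mass, those of least dimension meet pairwise in null sets, so finitely many of them attain the largest mass. These are permuted by $\Gamma_0$. Each is thus stable under a subgroup of finite index, hence under $\Hh$, contradicting absolute irreducibility.
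\end{proof}

For a closed subvariety $Y$ of the space of complex $d\times d$ matrices, let $\deg Y$ be the sum of the degrees of its irreducible components. It is unchanged under translation by $\Gamma$, and B\'ezout's inequality~\cite[Th.~1]{heintz} states that $\deg(Y\cap Y')\leq\deg Y\cdot\deg Y'$.

\begin{proposition}\label{pr-subvarieties}
There is $\delta>0$ such that $\proba(X_n\in Y)\ll(\deg Y)e^{-\delta n}$, uniformly for all closed subvarieties $Y\subsetneq\Hh_\Cc$.
\end{proposition}

\begin{proof}
We use induction on $\dim Y$, starting from the empty set. There are at most $\dim\Hh$ steps, so the constants may change at each of them. We may assume that $Y$ is irreducible. Let $X,X',X''$ be independent copies of $X_n$. By the Cauchy--Schwarz inequality in $X$,
\[
\proba(X_{2n}\in Y)^2\leq\proba(XX'\in Y,\ XX''\in Y)=\proba\big(X\in Y(X')^{-1}\cap Y(X'')^{-1}\big).
\]
The two translates coincide exactly when $X''\in X'L$, where $L=\{g\in\Gamma:Yg=Y\}$. This subgroup is not Zariski-dense, so they coincide with probability at most $\theta^n$. When they differ, their intersection has smaller dimension than $Y$, and degree at most $(\deg Y)^2$. If $\delta'$ is the exponent from the previous step, we get
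\[
\proba(X_{2n}\in Y)^2\ll\theta^n+(\deg Y)^2e^{-\delta'n}.
\]
This settles even lengths. For odd lengths, condition on the last step.
\end{proof}

We keep this value of $\delta$ from now on.

\begin{corollary}\label{cor-several}
Let $F$ be a non-zero regular function on $\Hh_\Cc^q$. Let $z_1,\dots,z_q$ be independent, each distributed as a walk of length at least $l$ conditioned on an event of probability at least $u>0$. Then
\[
\proba\big(F(z_1,\dots,z_q)=0\big)\ll_F u^{-1}e^{-\delta l}.
\]
\end{corollary}

\begin{proof}
Substitute the $z_i$ into $F$ one at a time. Suppose that the function is not identically zero after $z_1,\dots,z_{i-1}$ have been substituted. Choose $a\in\Hh(\Cc)^{q-i}$ so that $f=F(z_1,\dots,z_{i-1},\cdot\,,a)$ is non-zero. The next substitution can give the zero function only if $f(z_i)=0$. The zero set of $f$ in $\Hh$ has degree $O_F(1)$, so this has conditional probability $O_F(u^{-1}e^{-\delta l})$. Now sum over $i$.
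\end{proof}

\section{Hilbert irreducibility for random walks on semisimple groups}\label{sec-hilbert}

We keep the setting of Section~\ref{sec-subvarieties}. The following statement is the heart of the proof.

\begin{proposition}\label{pr-hilbert}
Let $R\in K[\Hh][y]$ be monic of positive degree, with discriminant $\Delta\neq0$ and with no root in $\Cc[\Hh^{sc}]$. There is $c>1$ such that
\[
\proba\big(\Delta(X_n)=0,\text{ or }R(X_n,y)\text{ has a root in }K\big)\ll c^{-n}.
\]
The constants may depend on $R$.
\end{proposition}

We need two lemmas about determinants of roots of $R$. The first says that they do not vanish identically, and the second that they are highly divisible.

For $m\geq1$ and $x,h\in\Hh(\Cc)^m$, define
\[
F_m(x,h)=\prod\det(y_{ij})_{1\leq i,j\leq m},
\]
where the product is over all ways of choosing a root $y_{ij}$ of each polynomial $R(x_ih_j,y)$, roots being listed with multiplicity. This is symmetric in the roots of each of these monic polynomials, so $F_m$ is a regular function on $\Hh^{2m}$. Put $F_0=1$.

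\begin{lemma}\label{lm-nonzero}
For every $m$, the function $F_m$ is non-zero.
\end{lemma}

\begin{proof}
Pull everything back to $\Hh^{sc}(\Cc)$. Suppose that $F_m=0$ and $F_{m-1}\neq0$. Choose $(x,h)$ so that all the $\Delta(x_ih_j)$ and $F_{m-1}(x_2,\dots,x_m,h_2,\dots,h_m)$ are non-zero. Near each $x_ih_j$, the roots of $R$ are holomorphic functions. One factor of $F_m$, say $\det(\eta_{ij}(x_ih_j))$, must then vanish identically near $(x,h)$. Its submatrix indexed by $i,j\geq2$ is invertible at $(x,h)$.

Replace $x_1$ by $x_1u$ and $h_1$ by $vh_1$, with $u,v$ near $1$, and keep the other variables fixed. Put $f(u)=\eta_{11}(x_1uh_1)$. The top left entry is $f(uv)$, the rest of the first row depends only on $u$, and the rest of the first column only on $v$. Expanding the determinant therefore gives
\[
f(uv)=\sum_{j=2}^m a_j(u)b_j(v)
\]
with holomorphic $a_j$ and $b_j$.

This is Levi-Civita's functional equation, whose solutions are matrix coefficients. Indeed, let $E$ be the $\h_\Cc$-module generated by the germ of $f$ at $1$, where $\h_\Cc$ acts by left-invariant vector fields. Differentiating repeatedly in $v$ at $v=1$ shows that $E$ lies in the span of the $a_j$, so it is finite-dimensional. Since $\Hh^{sc}$ is semisimple and simply connected, $E$ comes from an algebraic representation $\tau$ of $\Hh^{sc}$. For small $\xi\in\h_\Cc$, Taylor's formula gives
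\[
f(\exp\xi)=\sum_{i\geq0}\frac{(\xi^if)(1)}{i!}=\big(\tau(\exp\xi)f\big)(1).
\]
Thus $f$, and with it $\eta_{11}$, extends to a regular function on $\Hh^{sc}$. The extension of $\eta_{11}$ is a root of $R$ near $x_1h_1$, hence everywhere. This contradicts the hypothesis.
\end{proof}

Write the coefficients of $R$ as polynomials in the $d^2$ matrix entries, the leading one being $1$. Let $\cO$ be the ring of $\Sigma$-integers of $K$, where the finite set $\Sigma$ contains the archimedean places and is so large that $R$ and the elements of $S$ have coefficients in $\cO$.

\begin{lemma}\label{lm-divisible}
Let $r\geq1$ and $m=2r^{d^2}$, and let $\p$ be a maximal ideal of $\cO$. For $1\leq i,j\leq m$, let $x_i,h_j\in\Gamma$, and let $y_{ij}\in\cO$ be a root of $R(x_ih_j,y)$. Suppose that
\[
x_i\equiv x_1,\qquad y_{ij}\equiv y_{1j},\qquad\Delta(x_1h_j)\not\equiv0\pmod\p
\]
for all $i,j$. Then $\det(y_{ij})\in\p^{rm/2}$.
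\end{lemma}

\begin{proof}
We work in the completion $\cO_\p$. Since $y_{1j}$ is a simple root modulo $\p$, the formal implicit function theorem gives a power series $\eta_j\in\cO_\p[[z]]$ in $d^2$ variables with
\[
\eta_j(0)=y_{1j},\qquad R\big((x_1+z)h_j,\eta_j(z)\big)=0.
\]
It converges at $z=x_i-x_1$, and the uniqueness in Hensel's lemma gives $y_{ij}=\eta_j(x_i-x_1)$.

There are at most $r^{d^2}=m/2$ monomials in $z$ of degree less than $r$. Separating them from the others, we write $(y_{ij})=A+A'$, where $A$ has entries in $\cO_\p$ and rank at most $m/2$, and $A'$ has entries in $\p^r\cO_\p$. Expand $\det(A+A')$ by linearity in the rows. Each non-zero term takes at least $m/2$ rows from $A'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-hilbert}]
By Proposition~\ref{pr-subvarieties}, we may discard the event $\Delta(X_n)=0$. Let $n$ be large and put $l=\lfloor n/2\rfloor$. Write $X_n=XX'$, where $X$ and $X'$ are independent walks of lengths $l$ and $n-l$. Below, $S^n$ is the set of products of $n$ elements of $S$.

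\smallskip
\emph{Step 1: choice of parameters.} For non-zero $a\in\cO$, the product formula gives
\[
\Nm(a):=|\cO/a\cO|=\prod_{v\in\Sigma}|a|_v,
\]
with normalized absolute values; put $\Nm(0)=0$. If $g\in S^n$, its entries are at most $e^{O(l)}$ at each $v\in\Sigma$. The same then holds for $\Delta(g)$ and for the roots of $R(g,y)$ in $K$. These roots lie in $\cO$, as $R$ is monic. So there is $B>0$, independent of $m$ and $n$, such that
\begin{equation}\label{eq-size}
\Nm(\Delta(g))\leq e^{Bl},\qquad\Nm(\det(y_{ij}))\ll_m e^{Bml}
\end{equation}
for every $g\in S^n$ and every $m\times m$ matrix whose entries are such roots. We fix, in this order,
\[
\eps=\frac{\delta}{2d^2[K:\Qq]},\qquad\text{an integer }r>\frac{2B}{\eps},\qquad m=2r^{d^2}.
\]

\smallskip
\emph{Step 2: choice of a prime and of a root.} By Bertrand's postulate, there are $r$ distinct primes between $e^{\eps l}$ and $2^re^{\eps l}$. For large $n$, each lies below a maximal ideal $\p$ of $\cO$; choose one for each. These ideals satisfy
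\begin{equation}\label{eq-prime}
|\cO/\p|\geq e^{\eps l},\qquad|\cO/\p|^{d^2}\ll e^{\delta l/2}.
\end{equation}
By~\eqref{eq-size}, a non-zero $\Delta(g)$ with $g\in S^n$ cannot lie in all $r$ of them.

For each of these ideals $\p$, order the field $\cO/\p$ arbitrarily. For $1\leq b\leq\deg R$, let $Z_{\p,b}$ be the set of $g\in S^n$ such that $\Delta(g)\notin\p$ and $R(g,y)$ has a root $y(g)\in\cO$ which reduces to the $b$-th root in $\cO/\p$ of $R(g,y)\bmod\p$. These $r\deg R$ sets cover the remaining event. It therefore suffices to bound $\proba(X_n\in Z)$ for each $Z=Z_{\p,b}$.

\smallskip
\emph{Step 3: the determinant vanishes.} Suppose that $x_1,\dots,x_m\in\Gamma$ are congruent modulo $\p$, that $h_1,\dots,h_m\in\Gamma$, and that $x_ih_j\in Z$ for all $i,j$. The polynomials $R(x_ih_j,y)$ and $R(x_1h_j,y)$ have the same reduction, so Lemma~\ref{lm-divisible} applies to $y_{ij}=y(x_ih_j)$. If $\det(y_{ij})$ were non-zero, its norm would be at least $e^{\eps rml/2}$. As $\eps r/2>B$, this contradicts~\eqref{eq-size} for large $n$. Hence $F_m(x,h)=0$.

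\smallskip
\emph{Step 4: convexity.} Let $C$ run over the residue classes of matrices modulo $\p$ for which $u_C=\proba(X\in C)$ is positive, and put $w_C=\proba(XX'\in Z\mid X\in C)$. Draw $x_1,\dots,x_m$ from the law of $X$ conditioned on $C$, and $h_1,\dots,h_m$ from the law of $X'$, all independently. Two applications of Jensen's inequality, as in the argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{kst}, give
\begin{align*}
\proba(x_ih_j\in Z\text{ for all }i,j)
&=\expect_{x}\Big[\Big(\expect_{h_1}\prod_{i}\mathbf 1_Z(x_ih_1)\Big)^m\Big]\\
&\geq\Big(\expect_{h_1}\Big[\big(\expect_{x_1}\mathbf 1_Z(x_1h_1)\big)^m\Big]\Big)^m\geq w_C^{m^2}.
\end{align*}
By Step 3, the left side is at most $\proba(F_m(x,h)=0)$. By Lemma~\ref{lm-nonzero} and Corollary~\ref{cor-several}, this is $O(u_C^{-1}e^{-\delta l})$, uniformly in $n$ and $C$, because $F_m$ is a fixed function. By~\eqref{eq-prime} there are $O(e^{\delta l/2})$ classes $C$. A last application of Jensen's inequality gives
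\[
\proba(X_n\in Z)^{m^2}=\Big(\sum_Cu_Cw_C\Big)^{m^2}\leq\sum_Cu_Cw_C^{m^2}\ll e^{-\delta l/2}.
\]
Since $m$ does not depend on $n$, this is the required exponential bound.
\end{proof}

\section{Splitting fields of random elements of connected groups}\label{sec-final}

Now let $\G$ be any connected linear algebraic group over $k$, with unipotent radical $R_u(\G)$. As in~\cite{jkz}, the symbols $W(\G)$, $\Pi(\G)$ and $k_\G$ refer to the reductive group $\G/R_u(\G)$. Let $S=S^{-1}$ be a finite subset of $\G(k)$ generating a Zariski-dense subgroup $\Gamma$. Let $X_n$ be the product of $n$ independent steps whose common law $\mu$ has support $S$. We do not assume that $\Gamma$ is arithmetic, that $\mu$ is symmetric, or that the walk is aperiodic.

\begin{theorem}\label{th-main}
There is a constant $c>1$ such that, for $n\geq1$:
\begin{enumerate}
\item $\Gal(k_g/k)$ is isomorphic to a subquotient of $\Pi(\G)$ for every $g\in\G(k)$;
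\item $\proba\big(\Gal(k_{X_n}/k)\cong\Pi(\G)\big)=1+O(n^{-1/2})$;
\item if $\G/R_u(\G)$ is semisimple, this probability is $1+O(c^{-n})$;
\item $\proba\big(\Gal(k_\G k_{X_n}/k_\G)\cong W(\G)\big)=1+O(c^{-n})$.
\end{enumerate}
All constants depend only on $\G$, $S$ and $\mu$.
\end{theorem}

Theorem~\ref{th-intro} follows on taking $\mu$ uniform.

\begin{proof}
The semisimplification of $\rho$ has the same characteristic polynomials as $\rho$. Its kernel contains $R_u(\G)$ and is a normal unipotent subgroup, so in characteristic zero it equals $R_u(\G)$. Projecting the walk to $\G/R_u(\G)$, we may therefore assume that $\G$ is reductive. Part (i) is then Lemma~\ref{lm-upper}(iii).

Take $K$, $\Hh$, $R$ and $\Psi$ from Section~\ref{sec-resolvent}. With probability $1+O(c^{-n})$, the polynomial $R(X_n,y)$ is separable and has no root in $K$. This is trivial if $R=1$. Otherwise it follows from Lemma~\ref{lm-noroot} and from Proposition~\ref{pr-hilbert}, applied to the image of the walk in $\Hh(K)$. Proposition~\ref{pr-criterion} now gives (iv), and also
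\begin{equation}\label{eq-final}
\proba\big(\Gal(k_{X_n}/k)\not\cong\Pi(\G)\big)\leq O(c^{-n})+\sum_{\psi\in\Psi}\proba(\psi(X_n)=1).
\end{equation}
If $\G$ is semisimple the sum is empty, which proves (iii).

Finally, let $\psi\in\Psi$. The finitely generated abelian group $\psi(\Gamma)$ is infinite by Zariski density, so it maps onto $\Zz$. The image in $\Zz$ of one step takes two values $\pm a\neq0$ with positive probability. Its characteristic function $\phi$ therefore satisfies $|\phi(t)|^2\leq1-\beta\sin^2(at)$ for some $\beta>0$. By Fourier inversion,
\[
\proba(\psi(X_n)=1)\leq\frac1{2\pi}\int_0^{2\pi}|\phi(t)|^n\,dt\ll n^{-1/2},
\]
and (ii) follows from~\eqref{eq-final}.
\end{proof}

\begin{remark}
The rate in (ii) cannot be improved in general, as the non-split torus of~\cite[Ex.~1.2(3)]{jkz} shows. A polynomial rate was predicted there.
\end{remark}

\section{Comparison with other approaches}\label{sec-comments}

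The proofs in~\cite{jkz} and~\cite{lr} find Frobenius elements in every conjugacy class of the Weyl group, which requires a study of maximal tori over finite fields. The closest work to ours is~\cite{bsg}, which avoids that study. It first proves that random walks escape thin sets coming from ramified covers, and Proposition~\ref{pr-hilbert} is in substance the semisimple case of that result. The proof there combines the Lang--Weil estimates, the Chebotarev theorem, strong approximation, the expansion theorem of~\cite{sgv} and the group sieve of Lubotzky and Meiri~\cite{lm}. Its application to characteristic polynomials, stated for $\G/R_u(\G)$ semisimple or trivial, then uses the generic Galois group computed by Prasad and Rapinchuk~\cite{pr}.

None of these results is used above. We never need to know how the walk is distributed modulo a prime, or even what the image of $\Gamma$ is, but only the trivial bound~\eqref{eq-prime} for the number of residue classes. The one spectral gap that occurs, in Lemma~\ref{lm-subgroups}, concerns infinite coset spaces and comes from compactness. There is a price: we give no numerical value for $c$, and the exponent $m^2$ in Step 4 makes it extremely close to $1$. When a good expansion constant is known, the sieve remains the better tool for explicit bounds.

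Resolvents and the determinant method have been combined before, by Dietmann~\cite{dietmann} and by Castillo and Dietmann~\cite{cd}, to count specializations with small Galois group among all integer points of a box. Such counts do not apply directly to a random walk, which may be carried by a very sparse subset of the box. The factorization $X_n=XX'$ is what allows the method to work on such a subset.

\end{document}
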